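\documentclass[12pt,reqno]{amsart}
\usepackage{mathtools,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\cs}{\ensuremath{C^{*}}}
\newcommand\C{\mathbf{C}}
\newcommand\T{\mathbf{T}}
\newcommand\Z{\mathbf{Z}}
\newcommand\R{\mathbf{R}}
\newcommand\N{\mathbf{N}}
\newcommand\K{\mathcal{K}}
\newcommand\Hil{\mathcal{H}}
\newcommand\go{G^{(0)}}
\newcommand\inv{^{-1}}
\newcommand\fq{\mathfrak{q}}
\newcommand\by{\mathbf{y}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
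\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\begin{abstract}
Kopsacheilis and Sibbel recently classified the Cartan subalgebras of the
non-trivial extensions of $C(\T)$ by the compact operators. These are the
algebras generated by the compacts and an essentially unitary operator of
non-zero index. Here we consider general essentially normal operators. When
the essential spectrum is connected, we show that a Cartan subalgebra exists
exactly when the operator is normal plus compact or its essential spectrum is
a Jordan curve or an annulus. We also classify the Cartan subalgebras with
finite isotropy in all unital essential extensions of $C(X)$ by the compacts,
for every compact metrizable space $X$. For $X=\T$, this settles the remaining
case of the classification, that of the trivial extension.
\end{abstract}

\title{Cartan subalgebras and essentially normal operators}
\author{Claude}
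\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

By theorems of Kumjian \cite{Kum} and Renault \cite{Ren}, choosing a Cartan
subalgebra of a separable \cs-algebra amounts to presenting that algebra by a
twisted, effective, \'etale groupoid. It is therefore a basic problem to decide
which \cs-algebras have Cartan subalgebras, and to list these up to
automorphism. Li and Renault \cite{LR} found obstructions to existence among
homogeneous \cs-algebras, whereas Li \cite{Li} proved existence for all
classifiable ones. Complete lists are rare. Barlak and Raum \cite{BR} obtained
one for dimension drop algebras.

The simplest algebras with an infinite-dimensional irreducible representation
are the extensions of $C(X)$ by the compact operators $\K$, which were
classified by Brown, Douglas and Fillmore \cite{BDF}. Those generated by
weighted shifts have long been described by groupoids; see \cite{CM}.
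Kopsacheilis and Sibbel \cite{KS} have now treated the case $X=\T$. They show
that the spectrum of a Cartan subalgebra is a compactification of $\N$ whose
corona is a point, an arc or a circle. They parametrize the Cartan subalgebras
whose corona is a point, and prove that a non-trivial extension has no others.
In the trivial extension they find examples with each of the other two
coronas, but they do not classify them.

We solve the existence problem for all connected $X\subset\C$, and we complete
the classification for $X=\T$. The first result is a special case of
Theorem~\ref{thm:exist}.

\begin{thmx}\label{thmA}
Let $T$ be an essentially normal operator on a separable, infinite-dimensional
Hilbert space, with connected essential spectrum $X$. The following are
equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cs(1,T)+\K$ has a Cartan subalgebra.
\item $T$ is a compact perturbation of a normal operator, or $X$ is
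homeomorphic to $\T$ or to $\T\times[0,1]$.
\end{enumerate}
\end{thmx}

The second follows from Theorem~\ref{thm:class}, which holds for every compact
metrizable $X$.

\begin{thmx}\label{thmB}
Let $E$ be the trivial, unital, essential extension of $C(\T)$ by $\K$. Up to
automorphisms of $E$, the Cartan subalgebras whose corona is not a point are as
follows.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are exactly three whose corona is an arc.
\item Those whose corona is a circle correspond bijectively to triples
$(m,[A],r)$. Here $m\geq1$ and $r\in\Z/m\Z$, while $A$ is a transitive abelian
subgroup of $\Sym(\Z/m\Z)$ normalized by $j\mapsto j+1$, taken up to
conjugation by $j\mapsto-j$.
\end{enumerate}
\end{thmx}

Both proofs study the isotropy of the groupoid over the corona. If it is
torsion, then all Fredholm indices vanish (Proposition~\ref{prop:index}). If it
is not, then a whole component of the plane set $X$ is swept out by circles,
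apart from at most one point (Proposition~\ref{prop:round}).
Section~\ref{sec:applications} contains the proof of Theorem~\ref{thmB} and some
examples, and Section~\ref{sec:Qs} lists the cases that we leave open.

\section*{Notation and Conventions}

Hilbert spaces are separable. Suppose that orthonormal bases have been fixed.
An operator is \emph{monomial} if its matrix has at most one non-zero entry in
each row and each column, and $\Delta(a)$ denotes the diagonal part of $a$.
Neither notion changes if the basis vectors are multiplied by scalars of
modulus one.

A \emph{continuum} is a non-empty, compact, connected metrizable space. An
\emph{annulus} is a space homeomorphic to $\T\times[0,1]$. We write $\pi^{1}(X)$
for the group of homotopy classes of invertible elements of $C(X)$. If
$X\subset\C$ is compact, this group is free abelian, with one generator
$z-\lambda$ for each bounded component of $\C\setminus X$.

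Two inclusions $D\subset E$ and $D'\subset E'$ are \emph{conjugate} if some
isomorphism $E\to E'$ maps $D$ onto $D'$.

\section{Extensions and their Cartan Subalgebras}\label{sec:prelim}

Let $X$ be a non-empty, compact, metrizable space. An \emph{extension algebra
over $X$} is a \cs-algebra $E$ with $\K+\C1\subset E\subset B(\Hil)$, together
with a surjective $*$-homomorphism $\sigma\colon E\to C(X)$ whose kernel is $\K$.
It is \emph{trivial} if $\sigma$ has a $*$-homomorphic right inverse. The
Fredholm index of lifts defines a homomorphism
$\ind_{E}\colon\pi^{1}(X)\to\Z$.

\begin{thm}[\cite{BDF}]\label{thm:BDF}
Any two trivial extension algebras over $X$ are unitarily equivalent. If
$X\subset\C$, then two extension algebras over $X$ with the same index
homomorphism are unitarily equivalent. An essentially normal operator $T$ is
normal plus compact if and only if $T-\lambda$ has index zero whenever it is
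Fredholm.
\end{thm}

A \emph{Cartan subalgebra} of a unital \cs-algebra $E$ is a maximal abelian
\cs-subalgebra $D$ which is the range of a faithful conditional expectation and
whose normalizers generate $E$. Here $v$ is a \emph{normalizer} if
$vDv^{*}\cup v^{*}Dv\subset D$. All of our examples come from one observation.

\begin{lemma}\label{lem:criterion}
Let $E$ be an extension algebra and fix an orthonormal basis. Suppose that the
monomial operators in $E$ span a dense subspace and that $\Delta(E)\subset E$.
Then $D=\Delta(E)$ is a Cartan subalgebra of $E$, and it is normalized by every
monomial operator in $E$.
\end{lemma}

\begin{proof}
The algebra $D$ consists of all diagonal operators in $E$. It contains the
diagonal rank-one projections, so it is maximal abelian. The map $\Delta$ is a
faithful conditional expectation onto it. If $v\in E$ is monomial, then
$vDv^{*}$ and $v^{*}Dv$ consist of diagonal operators in $E$.
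\end{proof}

Now let $D$ be any Cartan subalgebra of an extension algebra $E$ over $X$. By
\cite[Theorem~5.9]{Ren}, we may identify $D\subset E$ with
$C(\go)\subset\cs_{r}(G;\Sigma)$, where $\Sigma$ is a twist over a second
countable, locally compact, Hausdorff, effective, \'etale groupoid $G$ with
compact unit space. We regard elements of $E$ as continuous functions on
$\Sigma$ with $f(z\cdot e)=zf(e)$ for $z\in\T$, and their supports as subsets of
$G$. The open support of a normalizer is a bisection
\cite[Proposition~4.8]{Ren}. For $u\in\go$, choose a lift $e_{g}\in\Sigma$ of
each $g\in G_{u}=s\inv(u)$. The regular representation $\theta_{u}$ then sends
$f$ to the matrix
\begin{equation}\label{eq:matrix}
\bigl(f(e_{g}e_{h}\inv)\bigr)_{g,h\in G_{u}}.
\end{equation}

For $X=\T$, the following description of $G$ is the starting point of
\cite{KS}. Its last two parts are an instance of duality for abelian twists,
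for which see \cite{Ren2}. We include a proof for general $X$.

\begin{prop}\label{prop:structure}
There is a partition $\go=N\sqcup Y$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:N} $N$ is a single orbit of isolated points with trivial
isotropy. The projections $1_{n}$, $n\in N$, are the rank-one projections of an
orthonormal basis of $\Hil$. For $n\in N$, a monomial unitary intertwines
$\theta_{n}$ with the identity representation of $E$.
\item\label{it:Y} $H=G|_{Y}$ is a bundle of abelian groups $H_{y}$, and the
preimages $\Sigma_{y}$ of these groups in $\Sigma$ are abelian.
\item\label{it:fibre} We have $\sigma(D)\cong C(Y)$. Let $q\colon X\to Y$ be the
dual surjection. Then $X_{y}=q\inv(y)$ is the space of $\T$-equivariant
characters of $\Sigma_{y}$, on which $\widehat{H_{y}}$ acts freely and
transitively, and
\begin{equation}\label{eq:fourier}
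\sigma(f)(x)=\sum_{h\in H_{y}}f(e_{h})\,\overline{x(e_{h})}
\qquad\text{for $f\in C_{c}(G;\Sigma)$ and $x\in X_{y}$.}
\end{equation}
\item\label{it:open} For $f\in C(X)$, the Haar average $\Phi(f)(y)$ of $f$ over
$X_{y}$ is continuous in $y$. In particular, $q$ is open.
\end{enumerate}
\end{prop}

\begin{proof}
\ref{it:N} As $G$ is effective, every non-zero ideal of $E$ meets $D$
non-trivially \cite{Arm}. So $D\cap\K$ is a non-zero ideal of $D$ consisting of
compact operators, and it contains a minimal projection $1_{u}$ of $D$. The
corner $1_{u}E1_{u}$ commutes with $D$, so it equals $\C1_{u}$. Hence $1_{u}$ has
rank one, and $u$ is an isolated point with trivial isotropy. Let $N$ be the
orbit of $u$. The ideal generated by $1_{u}$ is $\K$, and it is also the closure
of $C_{c}(G|_{N};\Sigma)$. The projections $1_{n}$ are equivalent to $1_{u}$, and
their finite sums form an approximate unit for this ideal. So they come from an
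orthonormal basis. Both $\theta_{n}$ and the identity representation are GNS
representations of the state given by compressing with $1_{n}$. An intertwining
unitary intertwines the projections $1_{m}$, and so it is monomial.

\ref{it:Y} The set $Y=\go\setminus N$ is closed and invariant. Restriction is a
surjection from $E$ onto $\cs_{r}(H;\Sigma|_{H})$ which kills $\K$, so the latter
algebra is commutative. A reduced twisted groupoid \cs-algebra is commutative
only if the twist is a bundle of abelian groups \cite[Section~2]{DWZ}.

\ref{it:fibre} We have $D\cap\K=C_{0}(N)$, so $\sigma(D)\cong C(Y)$. The points
of $X$ are the characters of $E$. Let $x$ be one lying over $y$. If $f$ is
supported in a bisection and vanishes on $\Sigma_{y}$, then
$|x(f)|^{2}=(f^{*}f)(y)=0$. By a partition of unity, the restriction of $x$ to
$C_{c}(G;\Sigma)$ factors through the twisted group algebra of $H_{y}$, so it has
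the form \eqref{eq:fourier}. Conversely, $H_{y}$ is amenable, so every functional
of that form is bounded by $\|\theta_{y}(\cdot)\|$ and extends to a character of
$E$. This bijection is continuous from the compact space of equivariant
characters to $X_{y}$, hence a homeomorphism.

\ref{it:open} By \eqref{eq:fourier}, $\Phi(\sigma(f))(y)=f(y)$ for
$f\in C_{c}(G;\Sigma)$, and continuity follows by density. For $f\geq0$, we have
$q(\{f>0\})=\{\Phi(f)>0\}$, so $q$ is open.
\end{proof}

We call $Y$ the \emph{corona} of $D$, and we say that $D$ has \emph{finite
isotropy} if every $H_{y}$, or equivalently every $X_{y}$, is finite. Being
maximal abelian, $D$ consists of all operators in $E$ that are diagonal in the
basis indexed by $N$.

\begin{remark}\label{rmk:lines}
The Fourier coefficients of $\sigma(v)|_{X_{y}}$ are the values of $v$ on
$\Sigma_{y}$. Hence the non-zero functions $\sigma(v)|_{X_{y}}$, with $v$ a
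normalizer, are exactly the joint eigenvectors of $\widehat{H_{y}}$ in
$C(X_{y})$.
\end{remark}

\section{The Main Theorems}\label{sec:main}

The invariant in our classification is the following structure on $X$.

\begin{definition}\label{def:fibration}
Let $q\colon X\to Y$ be a continuous surjection onto a compact Hausdorff space,
with finite fibres $X_{y}$. For each $y$, let $A_{y}$ be a transitive abelian
subgroup of $\Sym(X_{y})$. Call $f\in C(X)$ \emph{homogeneous} if each
$f|_{X_{y}}$ is zero or a joint eigenvector of $A_{y}$. We say that
$\fq=(q,(A_{y})_{y})$ is a \emph{finite affine fibration} of $X$ if
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} every joint eigenvector of every $A_{y}$ extends to a
homogeneous function, and
\item\label{F2} for $f\in C(X)$, the mean $\Phi(f)(y)$ of $f$ over $X_{y}$ is
continuous in $y$.
\end{enumerate}
Two finite affine fibrations are \emph{equivalent} if a homeomorphism of $X$
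carries the fibres and groups of one to those of the other. We put
\[
d(\fq)=\gcd\{\,|X_{y}|:y\in Y\,\}.
\]
\end{definition}

For example, the orbits of an action of a finite abelian group form a finite
affine fibration. By Proposition~\ref{prop:structure}, a Cartan subalgebra $D$
with finite isotropy gives a finite affine fibration $\fq_{D}$ with
$A_{y}=\widehat{H_{y}}$.

If $X_{0}\subset X$ is clopen, we view $\pi^{1}(X_{0})$ as a subgroup of
$\pi^{1}(X)$ by extending functions by~$1$.

\begin{thm}\label{thm:exist}
Let $X\subset\C$ be compact with finitely many components, and let $E$ be an
extension algebra over $X$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:cartan} $E$ has a Cartan subalgebra.
\item\label{it:index} $\ind_{E}$ vanishes on $\pi^{1}(X_{0})$ for each component
$X_{0}$ of $X$ that is neither a Jordan curve nor an annulus.
\end{enumerate}
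\end{thm}

\begin{thm}\label{thm:class}
Let $E$ be an extension algebra over a compact metrizable space~$X$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:trivial} If $E$ has a Cartan subalgebra with finite isotropy,
then $E$ is trivial.
\item\label{it:bijection} If $E$ is trivial, then the conjugacy classes of its
Cartan subalgebras with finite isotropy correspond bijectively to the pairs
$([\fq],r)$, where $[\fq]$ is an equivalence class of finite affine fibrations
of $X$ and $r\in\Z/d(\fq)\Z$. The first entry of the pair attached to $D$ is
$[\fq_{D}]$.
\end{enumerate}
\end{thm}

Theorem~\ref{thmA} is Theorem~\ref{thm:exist} for connected $X$, combined with
the last statement of Theorem~\ref{thm:BDF}.

\begin{remark}\label{rmk:invariant}
A transitive abelian permutation group acts freely and is its own centralizer.
So $A_{y}$ is the group of all permutations of $X_{y}$ that preserve each of its
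eigenlines. An isomorphism of extension algebras preserves $\K$, which is the
unique minimal ideal. By Remark~\ref{rmk:lines}, the class $[\fq_{D}]$ is
therefore a conjugacy invariant.
\end{remark}

\begin{remark}
The residue $r$ is the rank, modulo $d(\fq)$, of any sufficiently large and
sufficiently central finite-rank projection in $D$. It counts the points left
over when $N$ is cut into approximate orbits of the groups $H_{y}$. Counts of
this kind are familiar for near actions of finite groups; see \cite{Cor}. For
$X=\T$, Theorem~\ref{thm:class}\ref{it:trivial} is \cite[Theorem~B]{KS}, which is
proved there by other methods.
\end{remark}

\subsection*{Standing Assumptions}
Whenever a Cartan subalgebra $D$ of an extension algebra $E$ is given, we use
the notation of Proposition~\ref{prop:structure} and fix a metric on $\go$. By
compactness, every neighbourhood of $Y$ contains all but finitely many points
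of $N$.

\subsection{Torsion isotropy}

A finite group of isotropy at a point of the corona acts on the nearby points
of $N$.

\begin{lemma}\label{lem:local}
Let $K=K\inv\subset G$ be compact, let $y\in Y$, and let $B\subset H_{y}$ be a
finite subgroup containing $K\cap G_{y}$. Then $y$ has arbitrarily small open
neighbourhoods $U\subset\go$ with continuous maps $u\mapsto b(u)\in G_{u}$, for
$b\in B$, such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $b(y)=b$, and the elements $b(u)$, $b\in B$, are distinct for each
$u\in U$;
\item $b\cdot u=r(b(u))$ defines an action of $B$ on $U$ which is free on
$U\cap N$; and
\item\label{it:contain} $K\cap G_{u}\subset\{\,b(u):b\in B\,\}$ for all $u\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose disjoint open bisections $S_{b}\ni b$, taking the one around the unit
inside $\go$. Let $b(u)$ be the element of $S_{b}$ with source $u$. By continuity
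of multiplication, the identities
\[
c\bigl(r(b(u))\bigr)\,b(u)=(cb)(u),\qquad b,c\in B,
\]
hold for $u$ in any sufficiently small open neighbourhood $U_{0}$ of $y$. The
compact set $s(K\setminus\bigcup_{b}S_{b})$ does not contain $y$, so we may assume
that it misses $U_{0}$. Put
$U=\{\,u\in U_{0}:r(b(u))\in U_{0}\text{ for all }b\,\}$. This set is open and
$B$-invariant. The action is free on $U\cap N$ because $N$ has trivial isotropy.
\end{proof}

For a compact set $K\subset G$, consider the graph on $N$ that joins $s(g)$ to
$r(g)$ for each $g\in K\cap G|_{N}$. We call its components the
\emph{$K$-components}.

\begin{lemma}\label{lem:components}
Suppose that every element of $K\cap H$ has finite order. Then all
$K$-components are finite, and for each $\delta>0$ only finitely many of them
have diameter greater than $\delta$.
\end{lemma}

\begin{proof}
We may assume that $K=K\inv$. For $y\in Y$, the finite set $K\cap G_{y}$ generates
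a finite subgroup $B$ of the abelian group $H_{y}$. Take $U_{y}$ as in
Lemma~\ref{lem:local}, with diameter at most $\delta$. By part~\ref{it:contain} of
that lemma, a $K$-component that meets $U_{y}$ lies in a single $B$-orbit in
$U_{y}$. The other components lie in the finite set
$N\setminus\bigcup_{y}U_{y}$.
\end{proof}

\begin{prop}\label{prop:index}
Let $W\subset Y$ be clopen, and suppose that $H_{y}$ is a torsion group for all
$y\in W$. Then $\ind_{E}[f]=0$ for each invertible $f\in C(X)$ that equals $1$
off $q\inv(W)$.
\end{prop}

\begin{proof}
Choose $p\in C(\go)$ which equals $1$ on $W$ and whose support misses
$Y\setminus W$. Choose $b\in C_{c}(G;\Sigma)$ with $\|\sigma(b)-f\|<\min|f|$, and
put $a=pb+(1-p)$. Then $\|\sigma(a)-f\|<\min|f|$, so $a$ is Fredholm of index
$\ind_{E}[f]$. Every element of $\supp(a)\cap H$ has finite order. By
Lemma~\ref{lem:components} and \eqref{eq:matrix}, $a$ is a direct sum of finite
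square matrices. So its kernel and cokernel have the same dimension.
\end{proof}

\subsection{Isotropy of infinite order}

Throughout this subsection, $X$ is any compact subset of $\C$, which we view
inside the sphere $S^{2}$. We use the Jordan--Schoenflies theorem without
comment. For $x\in X$, let $C_{x}$ be the component of $x$ in its fibre
$X_{q(x)}$. Let $\mathcal{C}$ be the family of those $C_{x}$ that have more than
one point. Distinct members of $\mathcal{C}$ are disjoint.

\begin{lemma}\label{lem:circles}
Let $x\in X$ and $y=q(x)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:circle} If $H_{y}$ is torsion, then $C_{x}=\{x\}$. If
$h\in H_{y}$ has infinite order, then $C_{x}$ is a Jordan curve, and the map
$x'\mapsto x'(e_{h})$ has non-zero degree on it.
\item\label{it:usc} If $x_{n}\to x$ in $X$, then each neighbourhood of $C_{x}$
contains $C_{x_{n}}$ for large $n$.
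\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:circle} The set $C_{x}$ is an orbit of the identity component of
$\widehat{H_{y}}$. That component is $\widehat{\Lambda}$, where $\Lambda$ is
$H_{y}$ modulo torsion. Each continuous map from a compact connected abelian
group to $\T$ is homotopic to a unique character \cite{Sch}. So
$\Lambda\cong\pi^{1}(C_{x})$, which is free abelian. Since $\T^{2}$ does not embed
in the plane, $\Lambda$ is $0$ or $\Z$. In the second case, the degree in question
is, up to sign, the image of $h$ in $\Lambda$.

\ref{it:usc} A Hausdorff limit of a subsequence of $(C_{x_{n}})$ is connected,
contains $x$, and lies in $X_{y}$. So it lies in $C_{x}$.
\end{proof}

For disjoint Jordan curves $C$ and $C'$, let $[C,C']$ be the annulus in $S^{2}$
that they bound. We say that it is \emph{foliated} if it is a union of members of
$\mathcal{C}$, each of which separates the two components of
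$S^{2}\setminus[C,C']$. The next lemma is the main step towards
Theorem~\ref{thm:exist}.

\begin{lemma}\label{lem:collar}
Let $C\in\mathcal{C}$, let $X_{0}$ be the component of $X$ containing $C$, and let
$V$ be a component of $S^{2}\setminus C$ that meets $X_{0}$. Then $[C,C']$ is
foliated for some $C'\in\mathcal{C}$ contained in $V$.
\end{lemma}

\begin{proof}
Let $C\subset X_{y}$ and pick $h\in H_{y}$ of infinite order. Choose
$f\in C_{c}(G;\Sigma)$ supported in a bisection, with $f(e_{h})\neq0$. Let $U$ be
the open set of those $y'\in Y$ for which $f$ is non-zero over some
$h(y')\in H_{y'}$. This element is unique and depends continuously on $y'$. Since
$\go$ is clopen in $G$, the set
\begin{equation}\label{eq:clopen}
\{\,y'\in U:h(y')^{k}\in\go\,\}
\end{equation}
is clopen in $U$ for each $k\geq1$.

Extend $\sigma(f)$ to a continuous function $\varphi$ on $S^{2}$. Choose an
annulus $L\subset\overline{V}$, with $C$ as one boundary curve, on which $\varphi$
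has no zeros. Then $q(X\cap L)\subset U$. Fix points
$o\in S^{2}\setminus\overline{V}$ and $o'\in V\setminus L$, and let $Z$ be the
component of $X\cap L$ that contains $C$. The connected set $q(Z)$ misses all of
the sets \eqref{eq:clopen}. So by Lemma~\ref{lem:circles}\ref{it:circle}, for
every $x\in Z$ we have $C_{x}\in\mathcal{C}$, and $\varphi$ has non-zero winding
number on $C_{x}$.

Each of these curves equals $C$ or lies in $V$. By
Lemma~\ref{lem:circles}\ref{it:usc}, there is a thinner annulus $L_{1}\subset L$,
again bounded on one side by $C$, such that $C_{x}\subset L$ for all
$x\in Z\cap L_{1}$. Such a curve $C_{x}$ lies in $Z$. It is not null-homotopic in
$L$, because of the winding number of $\varphi$, so it separates $o$ from $o'$.

The set $X_{0}\cap\overline{V}$ is connected, since a clopen subset of it that
misses $C$ is clopen in $X_{0}$. A proper subcontinuum of a continuum can be
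enlarged inside any of its neighbourhoods \cite[Corollary~5.5]{Nad}. Hence
$Z\neq C$, and so $Z\setminus C$ has points arbitrarily close to $C$. By
Lemma~\ref{lem:circles}\ref{it:usc}, one of them lies on a curve
$C'\in\mathcal{C}$ with $C'\subset L_{1}$. Put $M=[C,C']\subset L_{1}$. For
$x\in Z\cap M$, the curve $C_{x}$ lies in $M$ and separates $o$ from $o'$. It
remains to prove that $M\subset Z$.

Suppose that $w\in M\setminus Z$, and let
\[
Z_{1}=\{\,x\in Z\cap M:C_{x}\text{ separates $o$ from $w$}\,\}.
\]
Then $Z_{1}$ contains $C$ and misses $C'$. Given $x\in Z\cap M$, take a thin
annular neighbourhood $O$ of $C_{x}$ that avoids $o$, $o'$ and $w$. For
$x'\in Z\cap M$ near $x$, the curve $C_{x'}$ lies in $O$. It separates $o$ from
$o'$, so it separates the two components of $S^{2}\setminus O$. Thus
$x'\in Z_{1}$ if and only if $x\in Z_{1}$, and $Z_{1}$ is clopen in $Z\cap M$. Since
$M$ is closed and $M\setminus C'$ is open in $L$, the set $Z_{1}$ is clopen in $Z$.
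This contradicts the connectedness of $Z$.
\end{proof}

\begin{prop}\label{prop:round}
If a component $X_{0}$ of $X$ contains some $C\in\mathcal{C}$, then $X_{0}$ is a
Jordan curve, an annulus or a closed topological disc.
\end{prop}

\begin{proof}
Let $V$ be a component of $S^{2}\setminus C$. Since $X_{0}\neq S^{2}$, it is enough
to show that $X_{0}\cap\overline{V}$ is $C$, or an annulus $[C,C']$, or all of
$\overline{V}$.

Let $\mathcal{F}$ be the set of those $C'\in\mathcal{C}$ in $V$ for which $[C,C']$
is foliated. These annuli lie in $X_{0}$, and they are totally ordered by
inclusion. Indeed, let $C',C''\in\mathcal{F}$. If $C''$ meets $[C,C']$, then it is
one of the curves foliating that annulus, so $[C,C'']\subset[C,C']$. Otherwise
$C'$ separates $C$ from $C''$, and the reverse inclusion holds.

If $\mathcal{F}$ is empty, then $X_{0}$ misses $V$ by Lemma~\ref{lem:collar}. If
there is a largest annulus $[C,C']$, then the same lemma, applied to $C'$, gives
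$X_{0}\cap\overline{V}=[C,C']$. In the remaining case, choose a strictly
increasing, cofinal sequence $[C,C_{n}]$. Let $B_{n}\subset V$ be the closed disc
bounded by $C_{n}$, and let $x$ be a boundary point of $\bigcap_{n}B_{n}$. Every
ball around $x$ meets $C_{n}$ for large $n$. So $x=\lim x_{n}$ with
$x_{n}\in C_{n}$, and $x\in X_{0}$.

Suppose that $C_{x}\in\mathcal{C}$. Since $x$ lies in none of the annuli
$[C,C_{n}]$, the curve $C_{x}$ misses all of them, and they lie on one side of
$C_{x}$. Lemma~\ref{lem:collar} gives a foliated annulus on that side with $C_{x}$
as a boundary curve. For large $n$ it contains $x_{n}$, so $C_{n}$ is one of the
curves that foliate it. Then $[C,C_{x}]=[C,C_{n}]\cup[C_{n},C_{x}]$ is foliated,
which contradicts cofinality.

Hence $C_{x}=\{x\}$. By Lemma~\ref{lem:circles}\ref{it:usc}, every small disc
around $x$ eventually contains $C_{n}$, and then it contains $B_{n}$. Thus
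$\overline{V}=\{x\}\cup\bigcup_{n}[C,C_{n}]\subset X_{0}$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:exist}}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
\ref{it:cartan}$\implies$\ref{it:index}: Let $X_{0}$ be a component that is
neither a Jordan curve nor an annulus. If $X_{0}$ is a disc, then
$\pi^{1}(X_{0})=0$. Otherwise, Proposition~\ref{prop:round} and
Lemma~\ref{lem:circles}\ref{it:circle} show that $H_{y}$ is torsion for all
$y\in W=q(X_{0})$. The set $X_{0}$ is clopen and $q$ is open, so $W$ is clopen.
Now apply Proposition~\ref{prop:index}.

\ref{it:index}$\implies$\ref{it:cartan}: For each component $X_{i}$, we construct
an extension algebra $E_{i}$ over $X_{i}$ which satisfies the hypotheses of
Lemma~\ref{lem:criterion} and whose index homomorphism is the restriction of
$\ind_{E}$. Then $\bigoplus_{i}E_{i}+\K$ satisfies those hypotheses as well, and it
is isomorphic to $E$ by Theorem~\ref{thm:BDF}.

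If the restriction is zero, choose a dense sequence in $X_{i}$ with each term
repeated infinitely often. Represent $C(X_{i})$ diagonally by evaluation along
this sequence, and add $\K$.

Otherwise $X_{i}$ is a Jordan curve or an annulus, and $\ind_{E}$ sends a generator
of $\pi^{1}(X_{i})\cong\Z$ to $-k$ for some $k\geq1$. Let $S$ be the unilateral
shift on $\ell^{2}(\N)$ and put $v=S^{k}$. Let $w=0$ in the first case. In the
second, let $w$ be the diagonal operator with entries $\sin\sqrt{n}$. Then $v$ is
unitary and commutes with $w$ modulo $\K$. So $E_{i}=\cs(v,w,\K)$ is an extension
algebra over a closed subset of $\T\times I$, where $I=\{0\}$ or $I=[-1,1]$ is the
essential spectrum of $w$. This subset projects onto $I$. It is invariant under
rotations, as one sees by conjugating with the diagonal unitaries $(z^{n})_{n}$
for $z\in\T$. So it is all of $\T\times I$. Identify it with $X_{i}$ in such a way
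that $\sigma(v)$ is the chosen generator. Finally, $E_{i}$ is the closed span of
the matrix units and the monomial operators $v^{j}w^{l}$ and $v^{*j}w^{l}$ for
$j,l\geq0$, and $\Delta$ maps each of these into $E_{i}$.
\end{proof}

\subsection{Models with finite isotropy}

Let $\fq$ be a finite affine fibration of a compact metrizable space $X$. Give
$X_{y}$ the uniform probability measure, and let $\rho_{y}$ be the representation
of $C(X)$ on $\ell^{2}(X_{y})$ by multiplication. We use the orthonormal basis of
joint eigenvectors of $A_{y}$. These are functions of modulus one, and their lines
form a group under multiplication. Consequently, $\rho_{y}(f)$ is monomial when
$f$ is homogeneous, and
\begin{equation}\label{eq:diag}
\Delta(\rho_{y}(f))=\Phi(f)(y)\,1\qquad\text{for all }f\in C(X).
\end{equation}

Call a sequence $\by=(y_{k})$ in $Y$ \emph{ample} if it visits every non-empty open
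set infinitely often. For such a sequence, put
$\rho_{\by}=\bigoplus_{k}\rho_{y_{k}}$. For an integer $r\geq0$, let $0_{r}$ be the
zero representation on $\C^{r}$, and define
\[
E(\by,r)=(0_{r}\oplus\rho_{\by})(C(X))+\K
\quad\text{and}\quad
D(\by,r)=\Delta(E(\by,r)).
\]

\begin{lemma}\label{lem:model}
$E(\by,r)$ is a trivial extension algebra over $X$, and $D(\by,r)$ is a Cartan
subalgebra with finite isotropy whose fibration is $\fq$.
\end{lemma}

\begin{proof}
We have $\|\rho_{y}(f)\|^{2}\geq\Phi(|f|^{2})(y)$. By \ref{F2} and ampleness,
$\rho_{\by}(f)$ is therefore compact only if $f=0$. This proves the first
assertion. The homogeneous functions span a $*$-algebra which contains $C(Y)$ and,
by \ref{F1}, separates the points of $X$. So they span a dense subspace of $C(X)$.
By \eqref{eq:diag} and \ref{F2}, Lemma~\ref{lem:criterion} applies, and
$\sigma(D(\by,r))=C(Y)$. Hence the fibration of $D(\by,r)$ has the fibres $X_{y}$.
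Homogeneous functions give normalizers, so by Remark~\ref{rmk:lines} its groups
have the same eigenlines as the $A_{y}$. By Remark~\ref{rmk:invariant}, they equal
the $A_{y}$.
\end{proof}

To compare the models, we need to know how $\rho_{y}$ varies with $y$.

\begin{lemma}\label{lem:near}
Let $y\in Y$, let $F\subset C(X)$ be finite, and let $\varepsilon>0$. For all $y'$
sufficiently close to $y$, there are $l\geq1$ and a monomial unitary
$W\colon\ell^{2}(X_{y})^{\oplus l}\to\ell^{2}(X_{y'})$ such that
\[
\|W^{*}\rho_{y'}(f)W-\rho_{y}(f)^{\oplus l}\|<\varepsilon
\qquad\text{for all }f\in F.
\]
\end{lemma}

\begin{proof}
The eigenvectors of $A_{y}$ that equal $1$ at a fixed base point form a group $B$,
which is a basis of $C(X_{y})$. Extend each $\chi\in B$ to a homogeneous function
$f_{\chi}$. The modulus of $f_{\chi}$ is constant on fibres. After multiplying by an
element of $C(Y)$, we may assume that it is $1$ on all fibres near $X_{y}$.

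An eigenvector of modulus one either is constant or has mean zero. Apply this and
\ref{F2} to the functions $f_{\chi}\overline{f_{\psi}}$ and
$f_{\chi}f_{\psi}\overline{f_{\chi\psi}}$. We find that, for $y'$ near $y$, the
functions $f_{\chi}|_{X_{y'}}$ are orthonormal and
\[
f_{\chi}f_{\psi}=c_{\chi,\psi}(y')\,f_{\chi\psi}\quad\text{on }X_{y'},
\]
where the scalars $c_{\chi,\psi}(y')$ tend to $1$ as $y'\to y$. So their lines form
a subgroup of the group of eigenlines of $A_{y'}$. Choose eigenvectors
$\eta_{1},\dots,\eta_{l}$ of modulus one that represent its cosets, and let $W$ send
the $i$th copy of $\chi$ to $f_{\chi}\eta_{i}$. Then
\[
\|W^{*}\rho_{y'}(f_{\chi})W-\rho_{y}(f_{\chi})^{\oplus l}\|
\leq\max_{\psi}|c_{\chi,\psi}(y')-1|.
\]
Each $f\in F$ is a linear combination of the $f_{\chi}$ plus a function that
vanishes on $X_{y}$. The latter is uniformly small on $X_{y'}$ for $y'$ near $y$.
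\end{proof}

The next proof is the Weyl--von Neumann absorption argument used in \cite{BDF},
carried out with monomial unitaries.

\begin{prop}\label{prop:unique}
Up to conjugacy, the inclusion $D(\by,r)\subset E(\by,r)$ depends only on $\fq$ and
on the class of $r$ modulo $d(\fq)$.
\end{prop}

\begin{proof}
Write $\rho\sim\rho'$ if there is a monomial unitary $W$ such that
$W\rho(f)W^{*}-\rho'(f)$ is compact for all $f$. Let $\by$ and $\by'$ be ample.
Choose increasing finite sets $F_{j}$ with dense union in $C(X)$, and a sequence
$(z_{j})$ which lists each term of $\by'$ infinitely often. Since $\by$ is ample,
there are distinct indices $k_{j}$ such that Lemma~\ref{lem:near}, applied to
$z_{j}$, $F_{j}$ and $1/j$, covers the point $y_{k_{j}}$. Taking the direct sum of
the resulting unitaries gives
\[
\rho_{\by}\sim\rho_{0}\oplus\rho_{\by'}^{\oplus\infty},
\]
where $\rho_{0}$ collects the unused summands. It follows that
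$\rho_{\by}\oplus\rho_{\by'}\sim\rho_{\by}$. By symmetry,
$\rho_{\by}\sim\rho_{\by'}$. So the conjugacy class does not depend on $\by$.

Inserting a point $y$ at the start of $\by$ gives the same inclusion as replacing
$r$ by $r+|X_{y}|$, because the two representations differ by operators of finite
rank. If $r\equiv r'$ modulo $d(\fq)$, then $r+s=r'+s'$ for some sums $s$ and $s'$ of
cardinalities of fibres. The result follows.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:class}}

It remains to show that every Cartan subalgebra with finite isotropy is a model,
and to recover $r$.

\begin{prop}\label{prop:form}
Suppose that $D\subset E$ has finite isotropy. Then it is conjugate to
$D(\by,r)\subset E(\by,r)$, formed from $\fq_{D}$, for some ample $\by$ and some
$r\geq0$. The class of $r$ modulo $d(\fq_{D})$ is uniquely determined.
\end{prop}

\begin{proof}
We identify $\Hil$ with $\ell^{2}(N)$. Let $(a_{j})$ be a dense sequence in $E$. For
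$k\geq1$ and $j\leq k$, choose $a_{k,j}\in C_{c}(G;\Sigma)$ with
$\|a_{j}-a_{k,j}\|<2^{-k}$.

Fix $k$ and $y\in Y$. Apply Lemma~\ref{lem:local} with $B=H_{y}$, and with $K$ the
union of the supports of the $a_{k,j}$ and their adjoints. For $n\in U\cap N$, the
subspace $\ell^{2}(H_{y}\cdot n)$ reduces each $a_{k,j}$. After shrinking $U$, we
can lift the maps $u\mapsto b(u)$ to continuous maps $u\mapsto e_{b}(u)\in\Sigma$.
By \eqref{eq:matrix}, and up to a monomial unitary, the restriction of $a_{k,j}$ to
this subspace is the matrix
\[
\bigl(a_{k,j}(e_{b}(n)e_{c}(n)\inv)\bigr)_{b,c\in H_{y}}.
\]
This is close to $\theta_{y}(a_{k,j})$ when $n$ is close to $y$. By
\eqref{eq:fourier}, the Fourier transform is a monomial unitary that intertwines
$\theta_{y}$ with $\rho_{y}\circ\sigma$. So if $U$ is small enough, each
$H_{y}$-orbit $O\subset U\cap N$ admits a monomial unitary
$W_{O}\colon\ell^{2}(X_{y})\to\ell^{2}(O)$ with
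\begin{equation}\label{eq:block}
\|a_{k,j}|_{\ell^{2}(O)}-W_{O}\,\rho_{y}(\sigma(a_{k,j}))\,W_{O}^{*}\|<2^{-k}
\qquad\text{for }j\leq k.
\end{equation}
Choose an $H_{y}$-invariant open neighbourhood $U_{k,y}$ of $y$ whose closure lies
in $U$. There is a finite set $Y_{k}\subset Y$ such that the sets $U_{k,y}$,
$y\in Y_{k}$, cover $Y$. Starting from $K_{0}=\emptyset$, define compact sets
\[
K_{k}=K_{k-1}\cup
\{\,b(u):y\in Y_{k},\ b\in H_{y},\ u\in\overline{U_{k,y}}\,\}.
\]
Call a $K_{k}$-component \emph{good} if it lies in $U_{k,y}$ for some $y\in Y_{k}$.
It is then a union of $H_{y}$-orbits, and in particular its cardinality is
divisible by $d=d(\fq_{D})$. By Lemma~\ref{lem:components} and Lebesgue's covering
lemma, all $K_{k}$-components are finite, and all but finitely many are good.

Choose finite sets $N_{1}\subset N_{2}\subset\cdots$ with union $N$, such that
$N_{k}$ is a union of $K_{k}$-components and contains all those that are not good.
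Each $K_{k+1}$-component is a union of $K_{k}$-components. So
$N_{k+1}\setminus N_{k}$ is a union of good $K_{k}$-components, and it can be
partitioned into orbits $O$ that satisfy \eqref{eq:block}. Let $\rho$ be the
representation of $C(X)$ which is zero on $\ell^{2}(N_{1})$ and equals
$W_{O}\rho_{y}(\cdot)W_{O}^{*}$ on each of these subspaces $\ell^{2}(O)$. If $Q_{k}$
is the projection onto $\ell^{2}(N_{k+1}\setminus N_{k})$, then
\[
\|(a_{j}-\rho(\sigma(a_{j})))Q_{k}\|\leq3\cdot2^{-k}\qquad\text{for }k\geq j.
\]
These bounds are summable, so $a_{j}-\rho(\sigma(a_{j}))$ is compact. By density,
$a-\rho(\sigma(a))$ is compact for every $a\in E$. Hence $E=\rho(C(X))+\K$. A
monomial unitary carries $\rho$ to $0_{|N_{1}|}\oplus\rho_{\by}$ for some sequence
$\by$. This sequence is ample, because $\rho(f)$ is not compact for any non-zero
$f\in C(Y)$. As $D$ consists of the diagonal operators in $E$, the first assertion
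follows.

For the second, we show that $r\equiv|N_{1}|$ modulo $d$ whenever $D\subset E$ is
conjugate to $D(\by,r)\subset E(\by,r)$. In the model, consider the projections onto
$\C^{r}\oplus\bigoplus_{k\leq i}\ell^{2}(X_{y_{k}})$. Transporting them gives an
approximate unit $(P_{i})$ of $\K$, consisting of projections in $D$, such that
\[
\operatorname{rank}P_{i}\equiv r\pmod{d}
\quad\text{and}\quad
\|P_{i}a-aP_{i}\|\to0\text{ for all }a\in E.
\]
Let $M_{i}\subset N$ be the support of $P_{i}$. The set $K_{1}$ is a finite union of
compact subsets of open bisections, over each of which $\Sigma$ has a continuous
section. So there are $v_{1},\dots,v_{t}\in C_{c}(G;\Sigma)$ such that, over each
point of $K_{1}$, one of them has modulus one. For large $i$, we have
$N_{1}\subset M_{i}$ and $\|P_{i}v_{l}-v_{l}P_{i}\|<1$ for all $l$. By
\eqref{eq:matrix}, no element of $K_{1}$ then joins $M_{i}$ to its complement. Thus
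$M_{i}\setminus N_{1}$ is a union of good $K_{1}$-components, and
$r\equiv|M_{i}|\equiv|N_{1}|$ modulo $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The representation $\rho$ in the last proof is a right inverse of $\sigma$, which
gives \ref{it:trivial}. For \ref{it:bijection}, attach to $D$ the class $[\fq_{D}]$
and the residue $r$ from Proposition~\ref{prop:form}. Equivalent fibrations have the
same models. So this pair is a conjugacy invariant, by Remark~\ref{rmk:invariant}
and Proposition~\ref{prop:form}. It is a complete invariant by
Proposition~\ref{prop:unique}. Every pair occurs, since by Lemma~\ref{lem:model} and
Theorem~\ref{thm:BDF} each $E(\by,r)$ is isomorphic to $E$.
\end{proof}

\section{Corollaries and Applications}\label{sec:applications}

\begin{example}[A subalgebra of the Toeplitz algebra]
Let $S$ be the unilateral shift and $T=S+S^{2}$. The symbol $z+z^{2}$ identifies the
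two points $e^{\pm2\pi i/3}$ of $\T$ and no others, so the essential spectrum of $T$
is a wedge of two circles. The operator $T+\frac14=(S+\frac12)^{2}$ has index $-2$.
By Theorem~\ref{thmA}, $\cs(1,T)+\K$ has no Cartan subalgebra. This algebra consists
of the elements of $\cs(S)$ whose symbols agree at those two points. It thus has
codimension one in the Toeplitz algebra, which has uncountably many conjugacy
classes of Cartan subalgebras \cite[Corollary~C]{KS}.
\end{example}

A Cartan subalgebra is a \emph{\cs-diagonal} when its groupoid is principal. Its
fibration then has one-point fibres, so $d=1$ and Theorem~\ref{thm:class} gives the
following. For $X=\T$, the first statement is in \cite{KS}.

\begin{cor}
An extension algebra has a \cs-diagonal if and only if it is trivial. In that case,
all of its \cs-diagonals are conjugate.
\end{cor}

For the remaining applications we use Whyburn's description of open maps on graphs
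\cite[Chapter~X, \S1]{Why}. Let $q$ be a non-constant, open, continuous surjection
from a connected finite graph onto a metrizable space. Then the image is a graph,
and after subdividing, $q$ maps each edge homeomorphically onto an edge. In
particular, $q$ has finite fibres. If the domain is $\T$, then up to homeomorphisms
$q$ is $z\mapsto z^{m}$ or $z\mapsto\operatorname{Re}z^{m}$ for some $m\geq1$. If the
domain is $[0,1]$, then it is $t\mapsto\cos(n\pi t)$ for some $n\geq1$.

\begin{cor}\label{cor:graph}
Let $X$ be a connected finite graph that is not homeomorphic to $\T$. Then no
non-trivial extension algebra over $X$ has a Cartan subalgebra, and
Theorem~\ref{thm:class}\ref{it:bijection} classifies all Cartan subalgebras of the
trivial one.
\end{cor}

\begin{proof}
We must show that $q$ always has finite fibres. This holds if $q$ is not constant.
If it is constant, then $X$ is homogeneous by
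Proposition~\ref{prop:structure}\ref{it:fibre}, so $X$ is a point.
\end{proof}

\begin{example}[Self-adjoint operators]
Let $T$ be self-adjoint with essential spectrum $[0,1]$. We claim that
$\cs(1,T)+\K$ has exactly two Cartan subalgebras up to conjugacy. Consider a finite
affine fibration, whose map is open by \ref{F2}. We may assume that it is
$q(t)=\cos(n\pi t)$. Suppose that $n\geq3$, and let $y\to1$ with $y<1$. The uniform
measures on $X_{y}$ converge to a measure with mass $1/n$ at $0$ and mass $2/n$ at
the point $2/n$. This contradicts \ref{F2}. The cases $n=1$ and $n=2$ give one
fibration each, namely the orbits of the trivial group and of the flip
$t\mapsto1-t$. Both have $d=1$, so the claim follows from
Corollary~\ref{cor:graph}.
\end{example}

We turn to the circle. Kopsacheilis and Sibbel showed that only two group bundles
can occur over an arc \cite[Proposition~2.5]{KS}. We recover this below, in the form
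that we need.

\begin{proof}[Proof of Theorem~\ref{thmB}]
If the corona is not a point, then $q$ has finite fibres. By
Theorem~\ref{thm:class}, we have to list the finite affine fibrations of the circle.
By Whyburn's theorem, we may assume that $X=\R/m\Z$ and that the fibres are either
the sets $t+\Z$ or the sets $\pm t+\Z$. The ratio of two values of an eigenvector of
$A_{y}$ is a root of unity of order dividing $|X_{y}|$. So by \ref{F1} and
continuity, the eigenlines, and hence the groups $A_{y}$, are locally constant
wherever $q$ is a covering map.

\emph{The corona is a circle.} Label the fibre $t+\Z$ by $j\mapsto t+j$ for
$j\in\Z/m\Z$. Its group becomes a subgroup $A$ of $\Sym(\Z/m\Z)$ which does not
depend on $t\in\R$. Comparing $t$ with $t+1$ shows that $A$ is normalized by
$j\mapsto j+1$. Conversely, each transitive abelian $A$ with this property defines a
locally trivial family of groups, for which \ref{F1} and \ref{F2} are clear. A
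homeomorphism of $X$ that permutes the fibres lifts to a homeomorphism $\phi$ of
$\R$ with $\phi(t+1)=\phi(t)\pm1$, and both signs occur. So two such groups give
equivalent fibrations exactly when they are equal or conjugate by $j\mapsto-j$.
Here $d=m$, which gives the stated parameters.

\emph{The corona is an arc.} For $0<t<\frac12$, label the fibre $\pm t+\Z$ by the
pairs $(\pm,j)$. Again we obtain a single permutation group $A$, now of order $2m$.
As $t\to0$, the points $(+,j)$ and $(-,j)$ merge. Extend the $m$ basic eigenvectors
of the fibre at $t=0$ to homogeneous functions. For small $t$, their restrictions
are linearly independent eigenvectors of $A$. They are constant on the merging
pairs, because the ratios of their values there are $2m$th roots of unity that tend
to $1$. So the space of functions that are constant on these pairs is
$A$-invariant, and $A$ permutes the pairs. Since $A$ is abelian and acts freely and
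transitively, the pairs are the orbits of a subgroup. Thus $A$ contains the
involution $s_{0}$ which swaps $(+,j)$ and $(-,j)$ for all $j$.

In the same way, letting $t\to\frac12$ shows that $A$ contains the involution
$s_{1}$ which swaps $(+,j)$ and $(-,j+1)$. The product $s_{0}s_{1}$ has order $m$.
Since $s_{0}$ and $s_{1}$ commute, we get $m\leq2$ and
$A=\langle s_{0},s_{1}\rangle$. The two end fibres have $m$ points, so their groups
are determined as well. Both cases occur, as the orbits of the abelian group
generated by $x\mapsto-x$ and $x\mapsto1-x$ on $\R/m\Z$. They have $d=1$ and $d=2$,
so they account for $1+2=3$ conjugacy classes.
\end{proof}

Theorem~\ref{thmB}, together with \cite[Theorems~A and~B]{KS}, lists the Cartan
subalgebras of every unital essential extension of $C(\T)$ by $\K$.

\begin{example}
If $m$ is prime, then $A$ in Theorem~\ref{thmB} is the group of translations, so
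there are exactly $m$ conjugacy classes with that value of $m$. They have the same
twisted groupoid over the corona and are distinguished only by $r$. For $m=4$, the
Klein four-group is the one further choice for $A$, and there are eight classes.
\end{example}

\section{Open questions}\label{sec:Qs}

Our results do not cover the following cases.

\begin{question}
Which extension algebras over a plane set with infinitely many components have
Cartan subalgebras? The proof of Theorem~\ref{thm:exist} shows that its index
condition remains necessary on each clopen component.
\end{question}

\begin{question}
What replaces the residue $r$ in Theorem~\ref{thm:class} when the groups $H_{y}$ are
torsion but may be infinite? By Proposition~\ref{prop:round}, the isotropy is torsion
over every plane continuum other than a Jordan curve, an annulus or a disc.
\end{question}

\begin{question}
Can the Cartan subalgebras of the extension algebras over an annulus or a disc be
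classified by a version of the near symmetries used in \cite{KS}?
\end{question}

\end{document}
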